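\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\setminus}{\smallsetminus}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\OO{\mathcal{O}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Okounkov bodies of divisors without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every big and nef divisor, and more generally every big divisor with a rational Zariski decomposition on some birational model, has a rational simplex among its Okounkov bodies. On the other hand, in each dimension at least three we construct a big divisor of rational volume, none of whose Okounkov bodies is a rational polytope. This settles two questions of Anderson, K\"uronya, and Lozovanu.
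\end{abstract}

\maketitle

Let $L$ be a big Cartier divisor on an irreducible complex projective variety $X$ of dimension $n$. An \emph{admissible flag} on $X$ consists of irreducible subvarieties $X=Y_0\supset Y_1\supset\cdots\supset Y_n$, with $\dim Y_i=n-i$, all of them smooth at the point $Y_n$. To each such flag, Lazarsfeld-Musta\c t\u a \cite{LM09} and Kaveh-Khovanskii \cite{KK12} attach the \emph{Okounkov body} $\Delta_{Y_\bullet}(L)\subseteq\R^n$, a convex body of Euclidean volume $\vol(L)/n!$.

Anderson, K\"uronya, and Lozovanu \cite{AKL14} asked whether the flag can be chosen to make this body a rational polytope, and pointed out that $\vol(L)$ must be rational for this to happen. Their main theorem produces a rational simplex when $X$ is normal and the section ring of $L$ is finitely generated. (For ample divisors, see also Sepp\"anen \cite{S12}.) They obtained the same conclusion for all big divisors on smooth surfaces. In higher dimensions they left open the case of big and nef divisors that are not finitely generated, a problem which reappears in \cite[Remark~2.3.7]{KL17}. Choi, Park, and Won \cite{CPW17} proved rational polyhedrality for pseudoeffective divisors having a birational Zariski decomposition with semiample positive part; for a big divisor, however, that hypothesis is again equivalent to finite generation.

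Our first result dispenses with finite generation. By a \emph{birational Zariski decomposition} of $L$ we mean a birational morphism $f\colon X'\to X$ from a smooth projective variety, together with an expression
\[
 f^*L=P+N,
\]
where $P$ is a nef $\R$-divisor, $N$ is an effective $\R$-divisor, and $(P^n)=\vol(L)$. The last condition follows from the customary one, that $H^0(X',\lfloor kP\rfloor)=H^0(X',kf^*L)$ for all $k$. We call the decomposition \emph{rational} if $N$ is a $\QQ$-divisor. For positive real numbers $\ell_i$, write $\Sigma(\ell_1,\dots,\ell_n)$ for the simplex with vertices $0,\ell_1e_1,\dots,\ell_ne_n$.

\begin{thm}\label{thm:simplex}
Let $X$ be an irreducible projective variety of dimension $n$, and let $L$ be a big divisor with a rational birational Zariski decomposition. Then there are an admissible flag $Y_\bullet$ on $X$ and positive integers $k_1,\dots,k_{n-1}$ such that $\Delta_{Y_\bullet}(L)$ is the rational simplex
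\[
 \Sigma\Big(\frac1{k_1},\dots,\frac1{k_{n-1}},\;k_1\cdots k_{n-1}\vol(L)\Big).
\]
In particular, this holds for every big and nef divisor.
\end{thm}

\noindent
The theorem contains both results of \cite{AKL14} quoted above, and it needs neither normality nor smoothness (Corollary~\ref{cor:old}). The point is to choose each $Y_i$ from a complete linear series on $Y_{i-1}$, with no requirement that it come from a divisor on $X$.

One may now hope that rationality of the volume is the only obstruction. Our second result shows that this fails in every dimension where it was undecided. It also shows that the word ``rational'' cannot be removed from the hypothesis of Theorem~\ref{thm:simplex}, even if the volume is assumed to be rational.

\begin{thm}\label{thm:counter}
For every $n\geq3$, there are a blow-up $X$ of $\PP^n$ at finitely many distinct points and a big divisor $L$ on $X$ with the following properties:
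\begin{enumerate}[\upshape(a)]
\item $\vol(L)$ is a rational number;
\item $L$ has a Zariski decomposition on $X$, with coefficients in $\QQ(\sqrt[3]{2})$;
\item for every admissible flag $Y_\bullet$ on $X$, the body $\Delta_{Y_\bullet}(L)$ has an extreme point outside $\QQ^n$, so it is not a rational polytope.
\end{enumerate}
\end{thm}

Zariski decompositions with irrational coefficients go back to Cutkosky \cite{C86}. What we have to arrange is that the irrationality cancels in the volume, and yet is detected by every curve not contained in the negative part. To produce the positive part we use the degenerations behind OpenAI's recent theorem on multipoint Seshadri constants \cite{OAI26a,OAI26b}; the statement we need is Proposition~\ref{prop:packing}, and we include its proof.

Let us recall the facts about Okounkov bodies that will be used. A flag $Y_\bullet$ assigns to each effective Cartier divisor $E$, or to a section defining it, the vector $\nu(E)\in\ZZ_{\geq0}^n$ of successive orders of vanishing along $Y_1,\dots,Y_n$. This vector is zero precisely when $Y_n\notin\Supp E$. On a smooth variety we extend $\nu$ to $\R$-divisors by linearity. The \emph{global Okounkov cone} is the closed convex cone in $\R^n\times N^1(X)_\R$ spanned by the pairs $(\nu(E),[E])$. By \cite[Theorems~A and~B]{LM09}, its fiber over the class of a big $\QQ$-divisor $D$ is $\Delta_{Y_\bullet}(D)$, and
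\begin{equation}\label{eq:vol}
 n!\cdot\vol_{\R^n}\big(\Delta_{Y_\bullet}(D)\big)=\vol(D).
\end{equation}
For a big $\R$-divisor the fiber is taken as the definition of $\Delta_{Y_\bullet}(D)$, and \eqref{eq:vol} persists by continuity.

\bigskip

We begin with three lemmas that serve for both theorems. In all three, $X$ is smooth and $Y_\bullet$ is an arbitrary admissible flag. Statements of this kind are well known (compare \cite{CPW17,KL17}), but the proofs are short.

\begin{lem}\label{lem:translate}
Let $P$ be a big $\R$-divisor and $N$ an effective $\R$-divisor, with $\vol(P+N)=\vol(P)$. Then $\Delta_{Y_\bullet}(P+N)=\Delta_{Y_\bullet}(P)+\nu(N)$.
\end{lem}

\begin{proof}
The pair $(\nu(N),[N])$ lies in the global cone, so the right-hand side is contained in the left. By \eqref{eq:vol}, these two convex bodies have the same positive volume.
\end{proof}

\begin{lem}\label{lem:lift}
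Let $P$ be a big and nef $\QQ$-divisor, let $k>0$ be an integer with $kP$ integral, and let $s$ be a nonzero section of $kP|_{Y_j}$. If $v\in\ZZ^{n-j}$ is the valuation of $s$ for the flag $Y_j\supset\cdots\supset Y_n$, then $\frac1k(0,v)\in\Delta_{Y_\bullet}(P)$.
\end{lem}

\begin{proof}
Take a very ample divisor $A$ and a section $t$ of $A$ not vanishing at $Y_n$. For each integer $q>0$ the divisor $qkP+A$ is ample, so by Serre vanishing some power of $s^q\cdot t|_{Y_j}$ extends to $X$. Hence $(0,qv)\in\Delta_{Y_\bullet}(qkP+A)$. Divide by $qk$, let $q\to\infty$, and use that the global cone is closed.
\end{proof}

\begin{lem}\label{lem:axis}
Let $P$ be a big and nef $\R$-divisor, and put $C=Y_{n-1}$. Then $\Delta_{Y_\bullet}(P)$ meets the last coordinate axis in the segment from $0$ to $(P\cdot C)e_n$. Both endpoints are extreme points of $\Delta_{Y_\bullet}(P)$.
\end{lem}

\begin{proof}
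If $A$ is an ample $\QQ$-divisor, the Okounkov body of $A|_C$ is the interval $[0,(A\cdot C)]$. By Lemma~\ref{lem:lift}, $\Delta_{Y_\bullet}(A)$ contains $0$ and $(A\cdot C)e_n$. Letting $A$ tend to $P$ gives one inclusion.

For the other, put $Z_0=X$. For $1\leq i\leq n-1$, let $D_i\subset Z_{i-1}$ be the strict transform of $Y_i$, and let $Z_i\to D_i$ be a resolution which is an isomorphism over the smooth locus. Then $D_i$ is a Cartier divisor on $Z_{i-1}$, and $Z_i\to Y_i$ is an isomorphism near $Y_n$. Let $\gamma_i$ be the degree of the pullback of $\OO(D_i)$ to the curve $Z_{n-1}$. Given an effective divisor $E$ on $X$, subtract $\nu_1(E)D_1$ and pull back to $Z_1$, then subtract $\nu_2(E)D_2$ and pull back to $Z_2$, and so on. We end with an effective divisor on $Z_{n-1}$ having multiplicity $\nu_n(E)$ at the point over $Y_n$. Therefore
\[
 \nu_n(E)\leq(E\cdot C)-\sum_{i<n}\gamma_i\nu_i(E).
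\]
This linear inequality holds on the whole global cone, which gives the other inclusion. Finally, the segment is a face of $\Delta_{Y_\bullet}(P)$, because the body lies in $\R^n_{\geq0}$.
\end{proof}

The flag in Theorem~\ref{thm:simplex} is built by repeating the following step.

\begin{lem}\label{lem:cut}
Let $Z$ be an irreducible projective variety of dimension $d\geq2$, let $P$ be a big and nef $\QQ$-Cartier divisor on $Z$, and let $U\subseteq Z$ be a smooth dense open set. There are an integer $k>0$, a section $s\in H^0(Z,kP)$, an irreducible subvariety $Y\subset Z$ of codimension one, and an open set $V\subseteq U$, such that the zero scheme of $s|_V$ is nonempty, smooth, and equal to $Y\cap V$, and
\[
 (P^{d-1}\cdot Y)=k\,(P^d).
\]
\end{lem}

\begin{proof}
Choose $k$ so that $kP$ is Cartier, the base locus of $|kP|$ is the stable base locus $\mathbf B(P)$, and the map defined by $|kP|$ has $d$-dimensional image. Let $s$ be a general section, and put $V=U\setminus\mathbf B(P)$. By the theorems of Bertini (see \cite[Theorem~3.3.1]{PAG}), the zero scheme of $s$ on $Z\setminus\mathbf B(P)$ is irreducible, and its intersection with $V$ is smooth and nonempty. Let $Y$ be the closure of this intersection. The cycle of $s$ is then $Y+\sum a_jF_j$, where the $F_j$ are prime divisors contained in $\mathbf B(P)$.

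It suffices to show that $(P^{d-1}\cdot F_j)=0$. We use Nakamaye's theorem, in the form proved by Birkar for arbitrary projective schemes \cite[Theorem~1.4]{B17}: the augmented base locus $\mathbf B_+(P)$ of a nef divisor is the union of the positive-dimensional subvarieties on which $P$ is not big. Since $\mathbf B(P)\subseteq\mathbf B_+(P)\neq Z$, each $F_j$ is a component of $\mathbf B_+(P)$. So a general point of $F_j$ lies on a subvariety of $F_j$ on which $P$ is not big. By Kodaira's lemma $P|_{F_j}$ is not big, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $f^*L=P+N$ be the given decomposition. Put $Z_0=X'$, and let $U_0$ be the preimage of a dense open subset of $X$ over which $f$ is an isomorphism, chosen so that $U_0$ misses $\Supp N$. For $i=1,\dots,n-1$, apply Lemma~\ref{lem:cut} to $Z_{i-1}$, $P|_{Z_{i-1}}$, and $U_{i-1}$. It gives an integer $k_i$, a section $s_i\in H^0(Z_{i-1},k_iP)$, a subvariety $Z_i$, and an open set $V_i\subseteq U_{i-1}$; put $U_i=Z_i\cap V_i$. The process can be continued, since
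\begin{equation}\label{eq:degrees}
 (P^{n-i}\cdot Z_i)=k_1\cdots k_i\,(P^n)>0 .
\end{equation}
Let $Z_n$ be any point of $U_{n-1}$. Then $Z_\bullet$ is an admissible flag on $X'$, and its image $Y_\bullet$ is an admissible flag on $X$.

Near $Z_n$, the section $s_i$ is a local equation of $Z_i$ in $Z_{i-1}$, so its valuation is $(1,0,\dots,0)$. Lemma~\ref{lem:lift} shows that $e_i/k_i\in\Delta_{Z_\bullet}(P)$ for $i<n$. By Lemma~\ref{lem:axis} and \eqref{eq:degrees}, this body also contains $0$ and $k_1\cdots k_{n-1}(P^n)e_n$. Thus it contains the simplex in the statement. That simplex has volume $(P^n)/n!$, so by \eqref{eq:vol} it is all of $\Delta_{Z_\bullet}(P)$.

Now $\vol(f^*L)=\vol(L)$ by \cite[Proposition~2.2.43]{PAG}, and $\nu(N)=0$. Pulling back sections and applying Lemma~\ref{lem:translate}, we get
\[
 \Delta_{Y_\bullet}(L)\subseteq\Delta_{Z_\bullet}(f^*L)=\Delta_{Z_\bullet}(P),
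\]
and the inclusion is an equality by \eqref{eq:vol}. If $L$ is big and nef, any resolution $f$ gives a decomposition with $N=0$.
\end{proof}

\begin{cor}\label{cor:old}
Let $L$ be a big divisor on an irreducible projective variety $X$. If the section ring of $L$ is finitely generated, or if $\dim X\leq2$, then $\Delta_{Y_\bullet}(L)$ is a rational simplex for some admissible flag on $X$.
\end{cor}

\begin{proof}
In the first case, choose $p$ so that the section ring of $pL$ is generated in degree one. On a smooth model resolving the base ideal of $|pL|$, write $f^*(pL)=M+F$, with $M$ free and $F$ the fixed divisor. Then $H^0(X,kpL)$ embeds in $H^0(X',kM)$ for all $k$, so $P=M/p$ and $N=F/p$ form a rational Zariski decomposition. On a surface, use the classical Zariski decomposition on a resolution \cite[Section~2.3.E]{PAG}. On a curve, $L$ is ample.
\end{proof}

\bigskip

Next we prove Theorem~\ref{thm:counter}. If $L=P+N$ is a Zariski decomposition on a smooth variety, Lemmas~\ref{lem:translate} and~\ref{lem:axis} show that, for every flag,
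\begin{equation}\label{eq:extreme}
 \nu(N)\quad\text{and}\quad\nu(N)+(P\cdot Y_{n-1})\,e_n\quad\text{are extreme points of }\Delta_{Y_\bullet}(L).
\end{equation}
We will make sure that one of these two points is always irrational. The components of $N$ will be hyperplanes blown up at very general points, and $P$ must restrict to a nef class of volume zero on each of them. Such classes are supplied by the next proposition, whose proof we postpone.

\begin{prop}\label{prop:packing}
Let $m\geq2$. Let $x_1,\dots,x_s$ be positive real numbers and $r_1,\dots,r_s$ positive rational numbers, with $\sum r_jx_j^m=1$. If $k$ is sufficiently large and divisible, and $S_1,\dots,S_s\subset\PP^m$ are very general sets with $\#S_j=k^mr_j$, then the class
\[
 kH-\sum_jx_j\sum_{p\in S_j}F_p
\]
is nef on the blow-up of $\PP^m$ along $\bigcup S_j$. Here $H$ is the hyperplane class and $F_p$ is the exceptional divisor over $p$.
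\end{prop}

The multiplicities have to satisfy several arithmetic conditions at once. Let $K=\QQ(\sqrt[3]{2})\subset\R$.

\begin{lem}\label{lem:numbers}
Let $n\geq3$ and $m=n-1$. There are positive numbers $a,b_{ij}\in K$ and $d_i,r_{ij}\in\QQ$, for $1\leq i\leq4$ and $0\leq j\leq2$, such that:
\begin{enumerate}[\upshape(i)]
\item $\sum_jr_{ij}b_{ij}^m=a^m$ for each $i$;
\item $\sum_id_i\max_jb_{ij}<a$;
\item the numbers $b_{ij}-b_{i0}$ and $a-\sum_id_ib_{i0}$ are rational;
\item $a^n-\sum_{i,j}d_ir_{ij}b_{ij}^n$ is rational;
\item $\sum_it_ib_{i0}$ is irrational whenever the $t_i$ are nonnegative integers, not all zero.
\end{enumerate}
\end{lem}

\begin{proof}
We will express the conditions as square linear systems depending on parameters in $K\otimes\R$, solve them at one degenerate value of the parameters, and then perturb.

\emph{Step 1: four complex numbers.} For $0<\vartheta<\pi/(2m)$, put
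\[
 z(\vartheta)=\frac{\sin m\vartheta}{\sin(m-1)\vartheta}\,e^{\sqrt{-1}\,\vartheta}
 =1+\frac{\sin\vartheta}{\sin(m-1)\vartheta}\,e^{\sqrt{-1}\,m\vartheta}.
\]
The two expressions show that $z=z(\vartheta)$ has the following properties: $z$ and $z^m$ are linearly independent over $\R$; the number $(z-1)/z^m$ is real and positive; $z^2-z$ has argument $n\vartheta\in(0,\pi)$; and $\re z>1$. Moreover $\re z\to1$ as $\vartheta\to\pi/(2m)$. Choose $\vartheta_1<\pi/(2n)<\vartheta_2$ so that $z_1=z(\vartheta_1)$ and $z_2=z(\vartheta_2)$ have different real parts, and put $z_3=\bar z_1$, $z_4=\bar z_2$. Consider the equations
\begin{equation}\label{eq:limit}
 \sum_id_iz_i=1,\qquad\sum_id_i(z_i^2-z_i)=0
\end{equation}
in four real unknowns $d_i$. Since $\re z_1\neq\re z_2$, their imaginary parts amount to $d_1=d_3$ and $d_2=d_4$. Since $\re(z_1^2-z_1)>0>\re(z_2^2-z_2)$ and $\re z_i>1$, their real parts then have a unique solution $(d_i^\circ)$, and it satisfies $d_i^\circ>0$ and $\sum d_i^\circ<1$. Fix rational numbers $s_1,s_2$ with
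\[
 \textstyle\sum_id_i^\circ<s_1<1,\qquad s_2=2-s_1,
\]
and a complex number $\eta$ with $\eta^{m-1}=-1$.

\emph{Step 2: the linear systems.} The real embedding and a non-real embedding identify $K$ with a dense subring of $K_\R=K\otimes_\QQ\R=\R\times\CC$. For $x=(x',x'')\in K_\R$, write $[x]=x''-x'\in\CC$. This is an $\R$-linear map with kernel $\R\cdot1$, so an element $x\in K$ is rational if and only if $[x]=0$. Our parameters are $h\in\R$ and $\alpha,c_1,\dots,c_4\in K_\R$, close to the \emph{base point}
\[
 h=0,\qquad\alpha=(0,\eta),\qquad c_i=(0,\eta z_i).
\]
Define polynomials in $\QQ[h,x]$ by
\[
 \varphi(x)=\frac{(1+hx)^m-1}{mh},\qquad\chi(x)=\frac{(1+hx)^n-1-nhx}{h^2}.
\]
At $h=0$ they reduce to $x$ and $\binom n2x^2$.

For each $i$, consider the equations
\begin{equation}\label{eq:block}
\begin{aligned}
 p_{i1}+p_{i2}+mh\,q_i&=1&&\text{in }\R,\\
 p_{i1}\varphi(s_1c_i)+p_{i2}\varphi(s_2c_i)+\rho_ic_i^m-q_i&=\varphi(\alpha)&&\text{in }K_\R .
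\end{aligned}
\end{equation}
These are four real linear equations in the real unknowns $p_{i1},p_{i2},\rho_i,q_i$. At the base point they read
\[
 p_{i1}+p_{i2}=1,\qquad q_i=0,\qquad(p_{i1}s_1+p_{i2}s_2)z_i-\rho_iz_i^m=1,
\]
and have the unique solution $p_{i1}=p_{i2}=\frac12$, $\rho_i=(z_i-1)/z_i^m$, $q_i=0$. So near the base point the solution is unique and continuous, with $p_{i1},p_{i2},\rho_i>0$. Using this solution, put
\[
 W_i=\sum_{j=1}^2\frac{p_{ij}}{s_j}\chi(s_jc_i)+m\rho_ic_i^n-nm\,q_ic_i\ \in K_\R ,
\]
and consider the system
\begin{equation}\label{eq:global}
 \sum_id_i[c_i]=[\alpha],\qquad\sum_id_i[W_i]=[\chi(\alpha)]
\end{equation}
in four real unknowns $d_i$. At the base point, since $\eta^n=-\eta^2$ and $\rho_iz_i^n=z_i^2-z_i$, we have
\[
 [W_i]=\eta^2\Big(\tbinom n2z_i+\tbinom m2(z_i^2-z_i)\Big),\qquad[\chi(\alpha)]=\tbinom n2\eta^2 .
\]
There \eqref{eq:global} is equivalent to \eqref{eq:limit}. So near the base point \eqref{eq:global} has a unique solution, close to $(d_i^\circ)$.

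\emph{Step 3: rational parameters.} Choose $h\in\QQ$ and $\alpha,c_i\in K$ very close to the base point, with $h$ and the $c_i$ positive as real numbers. The systems \eqref{eq:block} and \eqref{eq:global} are now defined over $\QQ$, being equations in $\QQ\oplus K$ and in $(K/\QQ)^2$. Their unique solutions are therefore rational. Put
\begin{gather*}
 a=1+h\alpha,\qquad b_{i0}=hc_i,\qquad r_{i0}=m\rho_ih^{1-m},\\
 b_{ij}=\frac1{s_j}+hc_i,\qquad r_{ij}=p_{ij}s_j^m\qquad(j=1,2).
\end{gather*}
All of these are positive. Adding $mh$ times the second equation of \eqref{eq:block} to the first gives (i). The two sides of (ii) are close to $\sum d_i^\circ/s_1<1$ and to $1$, so (ii) holds. The definitions and the first equation of \eqref{eq:global} give (iii). Next, the first equation of \eqref{eq:block} yields
\[
 \sum_{j=0}^2r_{ij}b_{ij}^n=m\rho_ih^2c_i^n+\sum_{j=1}^2\frac{p_{ij}}{s_j}(1+hs_jc_i)^n
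 =\sum_{j=1}^2\frac{p_{ij}}{s_j}+nhc_i+h^2W_i ,
\]
while $a^n=1+nh\alpha+h^2\chi(\alpha)$. So (iv) follows from \eqref{eq:global}. Finally, each $[c_i]/\eta$ is close to $z_i$, and hence has positive real part. This proves (v).
\end{proof}

The last ingredient is an analogue of the classical fact that a plane cubic, blown up at very general points, still meets every curve (compare \cite[Example~V.5.7.3]{H77}).

\begin{lem}\label{lem:nocurve}
Let $H_1,H_2,H_3\subset\PP^n$ be hyperplanes defined by independent linear forms $\lambda_1,\lambda_2,\lambda_3$, and let $S$ consist of finitely many very general points on each of them. Then every irreducible curve in $\PP^n$ meets $(H_1\cup H_2\cup H_3)\setminus S$.
\end{lem}

\begin{proof}
Each $p\in S$ lies on just one of the three hyperplanes. Let $u_p\in\CC^*$ be the value at $p$ of $\lambda_2/\lambda_3$, $\lambda_3/\lambda_1$, or $\lambda_1/\lambda_2$, according as $p$ lies on $H_1$, $H_2$, or $H_3$. These functions are nonconstant on the respective hyperplanes, so the $u_p$ are multiplicatively independent for very general $S$.

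Suppose that a curve $C$ meets the three hyperplanes only in points of $S$. Let $\mu_p\geq0$ be its intersection multiplicity at $p\in S$ with the hyperplane through $p$; these are not all zero. On the normalization of $C$, consider $f=\lambda_1/\lambda_3$ and $g=\lambda_2/\lambda_3$. Weil's reciprocity law \cite[Chapter~III, \S1]{Se88} says that
\[
 \prod_y(-1)^{\ord_y(f)\ord_y(g)}\,\frac{f^{\ord_y(g)}}{g^{\ord_y(f)}}(y)=1 .
\]
If $y$ lies over $p\in S$ and contributes $\mu$ to $\mu_p$, then $(\ord_yf,\ord_yg)$ is $(\mu,0)$, $(0,\mu)$, or $(-\mu,-\mu)$ in the three cases. Each time the factor at $y$ is $\pm u_p^{-\mu}$. All other factors equal $1$. Hence $\prod u_p^{\mu_p}=\pm1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take the numbers of Lemma~\ref{lem:numbers}, and a sufficiently large and divisible integer $k$. Choose general hyperplanes $H_l\subset\PP^n$, of which $kd_i$ are said to be of type $i$, for $i=1,\dots,4$. On each hyperplane of type $i$, and for each $j$, mark $k^mr_{ij}$ very general points $p$, and give them the weight $w_p=b_{ij}$. Each marked point $p$ lies on a single hyperplane $H_{l(p)}$. Let $X$ be the blow-up of all marked points, and let $E_l\sim H-\sum_{l(p)=l}F_p$ be the strict transform of $H_l$. Put
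\[
 P=kaH-\sum_pw_pF_p .
\]

We first check that $P$ is big and nef. The divisor $E_l$ is the blow-up of $H_l\cong\PP^m$ at its marked points. By (i) and Proposition~\ref{prop:packing}, applied with $x_j=b_{ij}/a$, the restriction $P|_{E_l}$ is nef. Also by (i),
\begin{equation}\label{eq:orth}
 (P^m\cdot E_l)=k^m\Big(a^m-\sum_jr_{ij}b_{ij}^m\Big)=0 .
\end{equation}
The restrictions $P|_{F_p}$ are ample. If $\beta_l$ denotes the largest weight on $H_l$, then
\[
 P\equiv\Big(ka-\sum_l\beta_l\Big)H+\sum_l\beta_lE_l+\sum_p(\beta_{l(p)}-w_p)F_p ,
\]
and the coefficient of $H$ is positive by (ii). So $P$ is big, and it has nonnegative degree on each curve not contained in any $E_l$ or $F_p$. Hence $P$ is nef. By (iv),
\[
 (P^n)=k^n\Big(a^n-\sum_{i,j}d_ir_{ij}b_{ij}^n\Big)\in\QQ .
\]

Fix an integer $M$ larger than all the $b_{i0}$. Put $\theta_l=M-b_{i0}$ if $H_l$ has type $i$, and let $N=\sum\theta_lE_l$. By (iii), the class of $P+N$ is rational. After multiplying $P$ and the $\theta_l$ by a positive integer, we may assume that it is the class of an integral divisor $L$, and we replace $P$ by the numerically equivalent divisor $L-N$.

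We claim that $\vol(L)=(P^n)$, which will prove (a) and (b). Certainly $\vol(L)\geq(P^n)$. Conversely, let $g$ be a projective birational morphism onto $X$, and let $A$ be an ample $\QQ$-divisor with $g^*L-A$ effective. The Khovanskii-Teissier inequality \cite[Theorem~1.6.1]{PAG} and \eqref{eq:orth} give
\[
 (A^n)^{1/n}(P^n)^{m/n}\leq(A\cdot g^*P^m)\leq(L\cdot P^m)=(P^n),
\]
so $(A^n)\leq(P^n)$. By Fujita's approximation theorem \cite[Theorem~11.4.4]{PAG}, the supremum of these numbers $(A^n)$ is $\vol(L)$. The claim follows.

Now let $Y_\bullet$ be any admissible flag on $X$. By (v), every nontrivial combination of the $\theta_l$ with nonnegative integer coefficients is irrational. If $Y_n\in\Supp N$, then some coordinate of $\nu(N)=\sum\theta_l\nu(E_l)$ is such a combination. If $Y_n\notin\Supp N$, then $\nu(N)=0$, and the curve $C=Y_{n-1}$ is contained in no $E_l$. But $C$ meets some $E_l$. Indeed, if $C\subset F_p$, then it meets the hyperplane $F_p\cap E_{l(p)}$ of $F_p\cong\PP^m$; otherwise Lemma~\ref{lem:nocurve} applies to its image in $\PP^n$. It follows that
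\[
 (P\cdot C)=(L\cdot C)-\sum_l\theta_l(E_l\cdot C)
\]
is irrational. In either case, \eqref{eq:extreme} proves (c).
\end{proof}

\begin{rmk}
Let $g\colon X'\to X$ be a birational morphism from a smooth projective variety. The last paragraph, applied to $g^*L=g^*P+g^*N$, proves (c) for $g^*L$ and every admissible flag on $X'$ whose curve $Y_{n-1}$ is not contracted by $g$.
\end{rmk}

\bigskip

It remains to prove Proposition~\ref{prop:packing}. We claim no originality for this part. It combines the compression and nodal degenerations of \cite{OAI26a,OAI26b}, for which we follow the accounts of Ito \cite{I26} and Laface-Ugaglia \cite{LU26}, with Dumnicki's method of cutting diagrams \cite{D07} (see also \cite{E08}). We give the details because we need unequal real multiplicities.

Let $\mu=(\mu_1,\dots,\mu_r)$ be a vector of positive reals. Say that a finite-dimensional space $V$ of holomorphic functions \emph{separates} $\mu$ if there are distinct points $p_1,\dots,p_r$ for which
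\[
 V\longrightarrow\bigoplus_i\OO_{p_i}/\mathfrak m_{p_i}^{\lceil\mu_i\rceil}
\]
is surjective. Surjectivity is the nonvanishing of a minor. So it survives a small locally uniform perturbation of a basis of $V$, and for (Laurent) polynomials it is a Zariski open condition on the points.

For a bounded set $\Omega\subset\R^m$, let $V(\Omega)$ be the span of the monomials $z^u$ with $u\in\Omega\cap\ZZ^m$, regarded as functions on $(\CC^*)^m$. Say that a convex body $\Delta\subset\R^m$ \emph{carries} $\mu$ if, for each $t\in(0,1)$, the space $V(\kappa\Delta)$ separates $t\kappa\mu$ for all large real $\kappa$. In this definition one may replace $\kappa\Delta$ by $\kappa\Omega$, where $\Omega$ is a compact subset of the interior of $\Delta$, depending on $t$. Indeed, if $t<t'<1$, then $\Omega$ can be chosen so that $\kappa\Omega$ contains a lattice translate of $t'\kappa\Delta$ for all large $\kappa$. We write $\Delta\succeq\Delta'$ if $\Delta$ carries every vector carried by $\Delta'$.

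The \emph{compression} of $\Delta$ along $e_i$ is the convex body obtained by sliding each chord parallel to $e_i$ along its line, until its lower endpoint lies on the hyperplane $u_i=0$.

\begin{lem}\label{lem:moves}
Let $\Delta\subset\R^m$ be a convex body.
\begin{enumerate}[\upshape(a)]
\item If $\Delta'$ is the image of $\Delta$ under an element of $GL_m(\ZZ)$, or a compression of $\Delta$, then $\Delta\succeq\Delta'$.
\item If $0<w\leq\min\{\ell_1/3,\ell_2/2\}$, then
\[
 \Sigma(\ell_1,\ell_2,\ell_3,\dots,\ell_m)\succeq\Sigma(\ell_1\ell_2/w,\,w,\,\ell_3,\dots,\ell_m).
\]
\item If a hyperplane cuts $\Delta$ into convex bodies carrying $\mu$ and $\mu'$, then $\Delta$ carries the concatenation $(\mu,\mu')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $GL_m(\ZZ)$ acts by automorphisms of the torus. Now let $\Delta'$ be the compression along $e_1$, and let $\Omega$ be compact in its interior. If $\kappa$ is large and $(j,u')\in\kappa\Omega\cap\ZZ^m$, then the chord of $\kappa\Delta$ over $u'$ has length at least $j+1$. So $V(\kappa\Delta)$ contains $z_1^e(z_1-1)^j(z')^{u'}$ for some integer $e$, where $z'=(z_2,\dots,z_m)$. Substitute $z_1=1+\tau y$ and divide by $\tau^j$. As $\tau\to0$, these functions tend to the monomials $y^j(z')^{u'}$. Thus $V(\kappa\Delta)$ separates whatever $V(\kappa\Omega)$ does.

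(b) Put $c=\min\{\ell_1/3,\ell_2/2\}$ and $\Theta=\ell_1\ell_2$. Choose an integer $h\geq1$ and a number $B\in(0,c]$ with $hc-B=\Theta/w-\Theta/c$, and let $A=\Theta/c-B>0$. The convex quadrilateral $Q$ with vertices $(0,0)$, $(A,0)$, $(c,c)$, $(0,B)$ has area $\Theta/2$. Let $\widehat Q\subset\R^m$ be the convex hull of $Q$ and $\ell_3e_3,\dots,\ell_me_m$. It has the same volume as $\Sigma=\Sigma(\ell_1,\dots,\ell_m)$. We first show that $\Sigma\succeq\widehat Q$.

Give $z_i$ the degree $1/\ell_i$, so that $V(\kappa\Sigma)$ consists of the polynomials of degree at most $\kappa$. Near the origin of $\CC^m$ use the coordinates
\[
 y_1=z_2-z_1\sqrt{1+z_1},\qquad y_2=z_2+z_1\sqrt{1+z_1},\qquad y_i=z_i\quad(i\geq3).
\]
The nodal cubic $g=z_2^2-z_1^2(1+z_1)=y_1y_2$ has degree $1/c$. Order the monomials $y^u$ first lexicographically by $(u_3,\dots,u_m)$, then by $u_1/A+u_2/B$, then by $u_1$. Let $v(f)$ be the least exponent in the expansion of $f\neq0$.

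Suppose that $f_0\in\CC[z_1,z_2]$ has degree $\delta$ and is not divisible by $g$. Then $f_0(s^2-1,s^3-s)$ is a nonzero polynomial in $s$, of degree at most $\max\{2\ell_1,3\ell_2\}\delta=(A+B)\delta$. Its orders at $s=\pm1$ are the orders of the restrictions of $f_0$ to the two branches of the node. So $f_0$ involves a monomial $y_1^{e}$ with $e\leq A\delta$, or a monomial $y_2^{e}$ with $e\leq B\delta$. Hence $v(f_0)\in\delta\Sigma(A,B)\subseteq\delta Q$. As $v(g)=(1,1)\in\frac1cQ$, we get $v(f)\in(\deg f)Q$ for all nonzero $f\in\CC[z_1,z_2]$. Applying this to the coefficient of the first monomial in $z_3,\dots,z_m$, we find that
\[
 \Gamma_\kappa:=v\big(V(\kappa\Sigma)\setminus\{0\}\big)\subseteq\kappa\widehat Q .
\]

Since $\#\Gamma_\kappa=\dim V(\kappa\Sigma)$, the set $\Gamma_\kappa$ omits only $o(\kappa^m)$ lattice points of $\kappa\widehat Q$. Let $\Omega$ be compact in the interior of $\widehat Q$. There is an $\epsilon>0$ such that, for large $\kappa$, each lattice point of $\kappa\Omega$ is a sum of two lattice points of $\frac\kappa2\widehat Q$ in at least $\epsilon\kappa^m$ ways. For large $\kappa$ one of these sums has both terms in $\Gamma_{\kappa/2}$. Therefore $\kappa\Omega\cap\ZZ^m\subseteq\Gamma_\kappa$.

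For each $u\in\kappa\Omega\cap\ZZ^m$, choose $f_u\in V(\kappa\Sigma)$ with least term $y^u$. There is a vector $\omega$ of positive weights for which each of these finitely many series has $y^u$ as its unique term of least weight \cite[Lemma~1.1]{LU26}. Then
\[
 \tau^{-\langle\omega,u\rangle}f_u(\tau^{\omega_1}y_1,\dots,\tau^{\omega_m}y_m)\longrightarrow y^u\qquad(\tau\to0^+).
\]
So $V(\kappa\Sigma)$ separates whatever $V(\kappa\Omega)$ does, at some points of $\CC^m$ and hence at general points of the torus. This proves $\Sigma\succeq\widehat Q$.

Now apply (a) in the first two coordinates. The slices of $\widehat Q$ are dilates of $Q$, so it is enough to follow $Q$. The map $(u_1,u_2)\mapsto(u_1-u_2,u_2)$, followed by compression along $e_2$, turns $Q$ into the triangle with vertices $(-B,0)$, $(A,0)$, $(0,c)$. The map $(u_1,u_2)\mapsto(u_1-hu_2,u_2)$ moves the last vertex to $(-hc,c)$. Compressing along $e_2$ again gives a triangle of area $\Theta/2$ whose base lies on the first axis and has length $A+hc=\Theta/w$. Its compression along $e_1$ is $\Sigma(\Theta/w,w)$.

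(c) Fix $t$, and take compact sets $\Omega,\Omega'$ in the interiors of the two pieces, so that for large $\kappa$ the spaces $V(\kappa\Omega)$ and $V(\kappa\Omega')$ separate $t\kappa\mu$ and $t\kappa\mu'$, at sets of points $T$ and $T'$. There are $\omega\in\R^m$ and $\gamma\in\R$ such that $\langle\omega,u\rangle-\gamma$ is negative on $\kappa\Omega$ and positive on $\kappa\Omega'$. Form the jet matrix of the monomials of both spaces at the points of $T$ and of the translate $\tau^\omega T'$, using the operators $z_i\partial/\partial z_i$. In the rows belonging to $\tau^\omega T'$, the column of $z^u$ depends on $\tau$ only through a factor $\tau^{\langle\omega,u\rangle}$. Divide these rows by $\tau^\gamma$, and divide each column with $u\in\kappa\Omega'$ by $\tau^{\langle\omega,u\rangle-\gamma}$. As $\tau\to\infty$, the matrix tends to a block diagonal matrix with two surjective blocks. So it is surjective for large $\tau$.
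\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
First, $\Sigma(rw,w,\dots,w)$ carries the vector with $r$ entries equal to $w$. Indeed, for an integer $e\leq\kappa w$, its $\kappa$-th dilate contains the exponents of all $z_1^j(z')^{u'}$ with $|u'|<e$ and $0\leq j<r(e-|u'|)$. By Hermite interpolation in $z_1$, these monomials realize all jets of order less than $e$ at $r$ points of the $z_1$-axis, and hence at $r$ general points.

Put $v_j=r_jx_j^m$. Hyperplanes through $e_2,\dots,e_m$ cut $\Sigma(1,\dots,1)$ into $s$ simplices meeting the first axis in segments of lengths $v_1,\dots,v_s$. The compression of the $j$-th piece along $e_1$ is $\Sigma(v_j,1,\dots,1)$. Let $w_j=x_j/k$, where $k$ is so large that $w_j\leq v_j/3$ for all $j$. Applying Lemma~\ref{lem:moves}(b) to the pairs of coordinates $(1,2),\dots,(1,m)$ in turn, we get
\[
 \Sigma(v_j,1,\dots,1)\succeq\Sigma(v_j/w_j^{m-1},w_j,\dots,w_j)=\Sigma(k^mr_jw_j,w_j,\dots,w_j).
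\]
By Lemma~\ref{lem:moves}(c), the simplex $\Sigma(1,\dots,1)$ carries the vector $(\mu_p)$, where $\mu_p=w_j$ for $p\in S_j$.

As the points are very general, polynomials of degree at most $\kappa$ separate $t\kappa\mu$ at these points, for each rational $t\in(0,1)$ and all large integers $\kappa$. Let $C\subset\PP^m$ be an irreducible curve through one of the points, say $p_0$. We can find such a polynomial with multiplicity at least $\lceil t\kappa\mu_p\rceil-1$ at each $p$, whose leading form at $p_0$ does not vanish on the tangent cone of $C$. It does not vanish on $C$, so B\'ezout's theorem gives
\[
 \kappa\deg C\geq\sum_p(t\kappa\mu_p-1)\mult_pC .
\]
Letting $\kappa\to\infty$ and $t\to1$, we obtain $\deg C\geq\sum\mu_p\mult_pC$. Curves missing the points, and curves in the exceptional divisors, clearly have positive degree. So the class is nef.
\end{proof}

\bigskip

We close by explaining the choice of the field $K$. On a threefold, no example as in Theorem~\ref{thm:counter} can have its coefficients in a real quadratic field. More generally, for totally real fields Theorem~\ref{thm:simplex} has a converse.

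\begin{prop}
Let $L$ be a big divisor on a projective threefold $X$, with a birational Zariski decomposition $f^*L=P+N$ whose coefficients lie in a totally real number field. Then $\Delta_{Y_\bullet}(L)$ is a rational simplex for some admissible flag on $X$ if and only if $\vol(L)$ is rational, if and only if $N$ is a $\QQ$-divisor.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:simplex} and \eqref{eq:vol}, we need only show that $N$ is rational when $(P^3)$ is. Let $P'=P+W$ be a Galois conjugate of $P$. Then $W$ is an $\R$-divisor supported on $\Supp N$, and we must prove that $W=0$. For $P$ big and nef and $N$ effective, $\vol(P+N)=\vol(P)$ is equivalent to $(P^2\cdot N)=0$ \cite[Theorem~B]{FKL16}. So $(P^2\cdot E)=0$ for every component $E$ of $W$. By conjugation, $(P'^2\cdot E)=0$ and $(P'^3)=(P^3)$. Expanding gives
\[
 2(P\cdot W^2)+(W^3)=0=3(P\cdot W^2)+(W^3),
\]
so $(P\cdot W^2)=0$.

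Write $W=W_+-W_-$, with $W_\pm$ effective and without common components, and let $A$ be ample. By the Hodge index theorem, the form $q(D,D')=(P\cdot D\cdot D')$ is negative semidefinite on the orthogonal complement of $P$, which contains $W_\pm$. Since $q(W,W)=0$ and $q(W_+,W_-)\geq0$, both $W_\pm$ are isotropic, and so lie in the kernel of $q$. Hence $(P\cdot A\cdot E)=0$ for every component $E$ of $W$. The same holds for $P'$ by conjugation, and therefore $(A\cdot W^2)=0$. Repeating the argument with the form $(A\cdot D\cdot D')$ gives $(A^2\cdot W_\pm)=0$. Thus $W=0$.
\end{proof}

The obstruction in Theorem~\ref{thm:counter} is arithmetic, and it says nothing against polytopes with irrational vertices. We do not know the answer to the following question: does every big divisor have a polyhedral Okounkov body for some admissible flag?

\end{document}
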